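\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthmA}{Theorem A}
\newtheorem*{mainthmB}{Theorem B}
\newtheorem*{mainthmC}{Theorem C}
\newtheorem*{mainthmD}{Theorem D}
\newtheorem*{mainthmE}{Theorem E}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
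\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\fp}{\operatorname{fp}\!\int}
\newcommand{\dd}{\,d}

\title[The Phase Map of Spiral Minimal Products]{The Phase Map of Spiral Minimal Products:\\ Range, Index, and Embeddedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spiral minimal products are built from geodesics of the metric $|z_1|^{2k_1}|z_2|^{2k_2}g_{\Sphere^3}$. Li and Zhang proved that the phase map of this flow has full rank generically when $k_1+k_2>0$. We prove that its differential is positive definite everywhere, and that it is a diffeomorphism onto an explicit region: for $k_1k_2>0$, an ellipse with a rectangle removed. This classifies the closed oscillatory profiles by their winding numbers. A profile of closing order $m$ has Morse index exactly $2m$, and the contribution of each factor to the index of the product grows linearly in $m$. For arbitrary compact embedded factors, the proportion of profiles of prime order $m$ that give embedded products tends to one. We also determine the embedded Delaunay-type minimal Lagrangians obtained by Hopf projection.
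\end{abstract}

\maketitle

\section*{Introduction}

Symmetry reduction is a rich source of minimal submanifolds of spheres. It turns global questions about them into questions about period integrals, which are rarely explicit. For the spiral minimal products of Li and Zhang \cite{LZ}, two such integrals form a planar map, the phase map. We determine the global behavior of this map and apply the result to closing, instability, and embeddedness.

Let $J$ be multiplication by $i$. An immersion $f$ into the unit sphere of a complex Euclidean space is \emph{$\cC$-totally real} if $Jf$ is normal to it. Take two minimal immersions $f_i:M_i^{k_i}\to\Sphere^{2n_i+1}$ of this kind and a curve
\[
\gamma=(z_1,z_2)=(\cos s\,e^{i\theta_1},\sin s\,e^{i\theta_2})\subset\Sphere^3 .
\]
By \cite[Theorem A]{LZ}, the \emph{spiral product} $G_\gamma=(z_1f_1,z_2f_2)$ is minimal exactly when $\gamma$ is a geodesic of
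\[
\bar g=\rho^2g_{\Sphere^3},\qquad \rho=\cos^{k_1}s\,\sin^{k_2}s .
\]
Such geodesics are called \emph{profiles}. We give them unit speed, and identify those that differ by a time shift or by the $\TT^2$-action on the phases. Throughout,
\[
p=k_1+1,\qquad q=k_2+1,\qquad k_1+k_2>0 .
\]
The momenta $\mu_1=\rho^2\cos^2s\,\dot\theta_1$ and $\mu_2=\rho^2\sin^2s\,\dot\theta_2$ are conserved.

\begin{definition}[Phase map and closing order]
A profile is \emph{regular oscillatory} if $s$ oscillates between values $0<s_-<s_+<\frac\pi2$. These profiles are parametrized by the set $\Omega$ of $\mu=(\mu_1,\mu_2)\ne0$ such that
\[
\frac{\mu_1^2}{\cos^2s}+\frac{\mu_2^2}{\sin^2s}<\rho(s)^2\ \text{ for some } s,
\qquad \mu_i\ne0\ \text{ if }k_i=0 .
\]
A \emph{cell} is one period of $s$. The \emph{phase map} $\Delta=(\Delta_1,\Delta_2):\Omega\to\RR^2$ records the increments of $\theta_1,\theta_2$ over a cell. The \emph{closing order} $m_\gamma$ of a closed profile is the least $m\geq1$ with $m\Delta\in2\pi\ZZ^2$.
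\end{definition}

The map $\Pi$ of \cite{LZ} is $\frac{\Delta}{2\pi}$, written in the coordinates $C_1=\mu_2/\mu_1$ and $C_2=\mu_1^{-2}$. Theorem B of \cite{LZ} states that it has full rank on an open dense set. Zhang \cite{Zhang} later obtained a generic rank result for a related quaternionic system.

Two one-parameter families have a longer history. When $k_1=0$ and $\mu_2=0$, the integral $\Delta_1$ is the period of Otsuki's rotational hypersurfaces. Otsuki found its limiting values and studied its bounds and monotonicity, the latter by complex analysis on a Riemann surface \cite{Ot70,Ot72,Ot76}. We claim no novelty for that case; see also \cite{Kar} for the bipolar surfaces. The \emph{contact level} $\mu_1+\mu_2=0$ gives the Legendrian products of Castro--Li--Urbano \cite{CLU}. For $(p,q)=(1,2)$ its period is an elliptic integral \cite{Has}. For general $(p,q)$, Haskins and Kapouleas \cite{HK} expressed the derivative of the period through a Jacobi field and found its asymptotics as $\mu\to0$.

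Our first result treats all dimensions and all momenta. Define
\[
\cD=\bigl\{d\in\RR^2:\ pd_1^2+qd_2^2<2\pi^2,\ \ \max(p|d_1|,q|d_2|)>\pi,\ \ |d_i|>\pi\text{ if }k_i=0\bigr\}.
\]

\begin{mainthmA}[Global inversion of the phase map]
The matrix $(\partial\Delta_i/\partial\mu_j)$ is symmetric and positive definite at every point of $\Omega$, and $\Delta$ is a real-analytic diffeomorphism of $\Omega$ onto $\cD$.
\end{mainthmA}

The assumption $k_1+k_2>0$ is necessary, since otherwise $\Delta$ is locally constant. In the proof we reduce positivity to the signs of two Abel transforms. Those signs are determined by inverse branches of a rational function whose critical points are all real.

\begin{mainthmB}[Classification of closed profiles]
The winding numbers $(w_1,w_2)$ of $z_1,z_2$ give a bijection from the closed regular oscillatory profiles of order $m$ onto the integer pairs satisfying
\[
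\gcd(w_1,w_2,m)=1,\qquad 2(pw_1^2+qw_2^2)<m^2,\qquad 2\max(p|w_1|,q|w_2|)>m,
\]
and $2|w_i|>m$ if $k_i=0$. Their number is
\[
\frac{\operatorname{area}\cD}{4\pi^2}\,m^2\prod_{\ell\mid m,\ \ell\text{ prime}}(1-\ell^{-2})+O(m\log m).
\]
\end{mainthmB}

We turn to instability. Write $\Ind$ for the normal Morse index. Theorem C of \cite{LZ} gives $\Ind(G_\gamma)\geq\Ind(f_1)+\Ind(f_2)+2m_\gamma-3$. Positivity in Theorem A makes the profile term exact. Variations of the factors that change along the profile then multiply the other two terms.

\begin{mainthmC}[Exact profile index and multiplicative growth]
A closed regular oscillatory profile has Morse index exactly $2m_\gamma$ and normal nullity $2$ as a geodesic of $\bar g$. If the factors are compact, then
\[
\Ind(G_\gamma)\geq 2m_\gamma+\sum_{i=1}^2\max\{1,\lfloor c_im_\gamma\rfloor\}\Ind(f_i),
\qquad c_i=\min\Bigl\{1,\frac12\sqrt{\frac{\Lambda_i}{k_i+1}}\Bigr\}.
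\]
Here $-\Lambda_i$ is the largest negative Jacobi eigenvalue of $f_i$, and a term with $\Ind(f_i)=0$ is omitted.
\end{mainthmC}

The proof uses the Routh reduction of \cite{LZ} and Bott's splitting by roots of unity \cite{Bott}. Related Hill equations for rotational hypersurfaces appear in \cite{Per}. We do not compute the full index of $G_\gamma$.

Now let the factors be compact, connected, and embedded. The sets
\[
\cP_i=\{\zeta\in\Sphere^1:\zeta f_i(M_i)\cap f_i(M_i)\ne\varnothing\}
\]
are finite \cite[Lemma 5.17]{LZ}. Put $\cP=\cP_1\times\cP_2$. For a closed profile let $\mathsf H_\gamma\subset\TT^2$ be the cyclic group of order $m_\gamma$ generated by $(e^{i\Delta_1},e^{i\Delta_2})$. If $G_\gamma$ embeds $S^1\times M_1\times M_2$, then
\begin{equation}\label{eq:nec}
\mathsf H_\gamma\cap\cP=\{(1,1)\}.
\end{equation}
For general factors, \cite[Theorems D and 5.18]{LZ} produce embedded products from contact profiles of prime order close to the steady one. It turns out that embeddedness is typical everywhere.

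\begin{mainthmD}[Almost all closed products are embedded]
Among the closed regular oscillatory profiles of order $m$, the proportion that satisfy \eqref{eq:nec} but do not give an embedding tends to zero as $m\to\infty$. The same holds among the contact profiles of order $m$. In both families, the proportion of embedded products therefore tends to one along the primes.
\end{mainthmD}

On the contact level, $\mathsf H_\gamma$ depends only on $m_\gamma$. Thus \eqref{eq:nec} characterizes the large integers, prime or not, that occur as orders of embedded contact products. For special Legendrian factors these products are special Legendrian after a phase rotation. The proof of Theorem D combines Theorem A with the counting method of Bombieri--Pila and Pila--Wilkie \cite{BP,PW}.

Finally, let $\iota_i:L_i^{k_i}\hookrightarrow\mathbb{CP}^{k_i}$ be compact connected embedded minimal Lagrangians. Let $\kappa$ be the least common multiple of the orders of the phase stabilizers of their canonical horizontal lifts. For a closed nonsteady contact profile with $\mu_1>0$, write
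\[
\frac{\kappa(\Delta_1-\Delta_2)}{2\pi}=\frac{A_\gamma}{N}
\]
in lowest terms. Hopf projection gives a compact minimal Lagrangian immersion $\overline\iota_\gamma$ of return order $N$, which is embedded if and only if $A_\gamma=1$ \cite[Theorem E]{LZ}.

\begin{mainthmE}[Embedded projective quotients]
An embedded quotient $\overline\iota_\gamma$ of return order $N$ exists if and only if
\[
\sqrt{\frac{2pq}{p+q}}<\kappa N<\frac{2pq}{p+q},
\]
and its profile is then unique. In particular, only finitely many profiles give embedded quotients. For every closed nonsteady contact profile, the Hamiltonian index satisfies
\[
\Ind_{\rm Ham}(\overline\iota_\gamma)\geq\Ind_{\rm Ham}(\iota_1)+\Ind_{\rm Ham}(\iota_2)+2N-1 .
\]
\end{mainthmE}

The existence assertion is \cite[Corollary 6.7]{LZ}, and the index bound in \cite{LZ} has $2N-2$.

\section{Period Integrals and Inverse Branches}

This section rewrites the phase integrals in terms of a rational function. We then prove the two sign conditions needed for Theorem A.

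\subsection{The phase integrals}

Put $x=\cos^2s$, $y=\sin^2s$, $r=x/y$, $\sigma=\log r$, and $n=p+q-1$. With $A=\mu_1^2$ and $B=\mu_2^2$, set
\[
F=x^py^q,\qquad l=Ay+Bx,\qquad D=F-l,\qquad
R=\frac Fl=\frac{r^p}{(1+r)^n(A+Br)} .
\]
Regard $P=-\log R$ as a function of $\sigma$. With $X=Bx/l$ and $Y=1-X$,
\begin{equation}\label{eq:P}
P'=nx+X-p=q-ny-Y,\qquad P''=nxy+XY>0 .
\end{equation}
For $\mu\in\Omega$, the function $R$ therefore has a single maximum $R_*>1$ on $(0,\infty)$, at a point $r_*$. It tends to zero at both ends. Clearing denominators in \eqref{eq:P} gives
\begin{equation}\label{eq:quad}
\begin{split}
(1+r)(A+Br)P'&=qBr^2+\bigl((q-1)A-(p-1)B\bigr)r-pA\\
&=(r-r_*)\Bigl(qBr+\frac{pA}{r_*}\Bigr).
\end{split}
\end{equation}

The energy equation is $\rho^4\dot s^2=D/(xy)$. If $x_-<x_+$ are the two simple zeros of $D$ in $(0,1)$, then
\begin{equation}\label{eq:Delta}
\Delta_1=\mu_1\int_{x_-}^{x_+}\frac{dx}{x\sqrt D},\qquad
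\Delta_2=\mu_2\int_{x_-}^{x_+}\frac{dx}{y\sqrt D}.
\end{equation}
For odd $j$, let $\fp\varphi D^{j/2}dx$ be half the integral over a small loop around $[x_-,x_+]$. The sign is chosen so that this is the ordinary integral when $j\geq-1$ and $\varphi$ is analytic. This finite part commutes with differentiation in parameters and vanishes on exact forms. In particular, $\Delta$ is real analytic on $\Omega$. We use the same notation with $R-c$ in place of $D$.

\subsection{Inverse branches}

In the rest of this section, $\mu\in\Omega$ and $A>0$. Note that $q\geq2$ if $B=0$. Let $\HH$ be the upper half-plane, and let
\[
\mathcal I=\{r\in\RR:(1+r)(A+Br)<0\}.
\]
For $0<\zeta<R_*$, let $r_-(\zeta)<r_+(\zeta)$ be the positive solutions of $R(r)=\zeta$.

\begin{lemma}[Continuation of the turning points]\label{lm:branch}
The functions $r_\pm$ continue holomorphically to $\HH$, with $r_-(\HH)\subset\HH$ and $r_+(\HH)\subset-\HH$. For each $\zeta>R_*$, their boundary values are either nonreal and conjugate, or both in $\mathcal I$.
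\end{lemma}

\begin{proof}
As a function of $r$, the expression $nx+X-p$ maps $\HH$ into $\HH$. So all critical points of $R$ lie in $\RR\cup\{\infty\}$, and $R$ is an unbranched covering over $\HH$. Hence $r_\pm$ continue to $\HH$. They take no real value there, because $R$ is real on $\RR$. Since $r_-$ increases and $r_+$ decreases on $(0,R_*)$, they lie in the stated half-planes. Being algebraic, they extend continuously to the boundary as maps to the Riemann sphere.

For $\zeta$ slightly larger than $R_*$, they are the two conjugate solutions near $r_*$. They remain conjugate as $\zeta$ increases, unless they meet on the real axis at some $\zeta_1$. They cannot escape to infinity, since $R(\infty)=0$. A meeting point is a second zero of $P'$. Such a zero exists only if $B>0$ and $A\ne B$. It is then simple and lies in $\mathcal I$, the interval between the poles $-1$ and $-A/B$. On $\mathcal I$, the function $R$ decreases from $+\infty$ to $\zeta_1$ and then increases to $+\infty$. Thus both branches stay in $\mathcal I$ for all $\zeta\geq\zeta_1$.
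\end{proof}

The next lemma is a case of the classical exponential representation of Herglotz functions; see \cite[Chapter 6]{SSV}.

\begin{lemma}[Exponential representation]\label{lm:exp}
Let $\Xi:\HH\to\HH$ be a holomorphic branch of an algebraic function. Suppose its boundary values are positive on $(0,R_*)$ and, with finitely many exceptions, purely imaginary on $(R_*,\infty)$. Set $\Phi(\zeta)=\Xi(\zeta)\sqrt{R_*-\zeta}$. Then, on $(0,R_*)$,
\[
\frac{\Phi'(\zeta)}{\Phi(\zeta)}=\int_0^\infty\frac{\vartheta(u)\dd u}{(\zeta+u)^2},
\qquad \vartheta(u)=\frac{\arg\Xi(-u)}\pi\in[0,1].
\]
Consequently $\Phi$ is nondecreasing, and $1/\Phi$ is nonincreasing and convex.
\end{lemma}

\begin{proof}
The function $\arg\Phi=\arg\Xi+\frac12\arg(R_*-\zeta)$ is bounded and harmonic in $\HH$. Apart from finitely many points, its boundary value is $0$ on $(0,\infty)$ and $\pi\vartheta(u)$ at $-u$. By Poisson's formula,
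\[
\log\Phi(\zeta)=\text{const}+\int_0^\infty\Bigl(\frac1{1+u}-\frac1{\zeta+u}\Bigr)\vartheta(u)\dd u .
\]
Differentiate this. For convexity, use $\Phi\cdot(1/\Phi)''=(\Phi'/\Phi)^2-(\Phi'/\Phi)'\geq0$.
\end{proof}

\subsection{Two sign conditions}

Using principal square roots, define
\[
h(r)=\frac{\sqrt{1+r}\sqrt{A+Br}}{r-r_*},\qquad
\cY(c)=-\int_{r_-(c)}^{r_+(c)}\frac{h\dd R}{\sqrt{R-c}},\qquad
K=-\fp D^{-3/2}dx .
\]
The form $h\dd R$ is regular at $r_*$.

\begin{proposition}[Signs of the Abel transforms]\label{pr:sign}
We have $\cY'(1)>0$. If $B>0$, then $K\geq0$.
\end{proposition}

\begin{proof}
For $r\in\HH$, the arguments of $1+r$ and $A+Br$ are nonnegative and smaller than that of $r-r_*$. Hence $\operatorname{Im}h<0$ on $\HH$. Moreover, $h(\bar r)=\overline{h(r)}$, and $h$ has purely imaginary boundary values on $\mathcal I$. By Lemma \ref{lm:branch}, the function
\[
\Xi=h(r_+)-h(r_-)
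\]
satisfies the hypotheses of Lemma \ref{lm:exp}.

We claim that $\Xi(\zeta)$ is nonreal for small $\zeta<0$. Both $h(r_+)$ and $-h(r_-)$ have nonnegative imaginary part, so it suffices that one of them be nonreal.
\begin{itemize}
\item If $p\geq2$, then $r_-\sim(A\zeta)^{1/p}$ is nonreal.
\item If $p=1$ and $B>0$, then $q\geq2$ and $r_+\sim(B\zeta)^{-1/q}$ is nonreal.
\item If $p=1$ and $B=0$, then $r_+$ is large and is not a positive number. It is therefore nonreal or in $\mathcal I$.
\end{itemize}
This proves the claim. Lemma \ref{lm:exp} now gives $\Phi'>0$ on $(0,R_*)$. Taking $R$ as the variable on each side of $r_*$, we obtain
\[
\cY(c)=\int_c^{R_*}\frac{\Xi(\zeta)\dd\zeta}{\sqrt{\zeta-c}}
=\int_0^1\frac{\Phi\bigl(R_*-u(R_*-c)\bigr)}{\sqrt{u(1-u)}}\dd u .
\]
Thus $\cY'(1)>0$.

For the second assertion, continuity allows us to assume $A\ne B$. Put
\[
g(r)=\frac{2}{A-B}\,\frac{\sqrt{1+r}}{\sqrt{A+Br}},\qquad\text{so that}\quad dg=l^{-3/2}dx .
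\]
For $r\in\HH$, the difference $\arg(1+r)-\arg(A+Br)$ has the sign of $A-B$. Hence $g(\HH)\subset\HH$. Also $g$ increases on $(0,\infty)$ and is purely imaginary on $\mathcal I$. Lemma \ref{lm:exp} therefore applies to $1/(g(r_+)-g(r_-))$. It shows that
\[
\Psi(\zeta)=\frac{g(r_+(\zeta))-g(r_-(\zeta))}{\sqrt{R_*-\zeta}}
\]
is nonincreasing and convex on $(0,R_*)$. With $e=R_*-c$, Fubini's theorem gives
\[
\cZ(c):=\int_{r_-(c)}^{r_+(c)}\sqrt{R-c}\dd g
=\frac12\int_0^1e\,\Psi(R_*-ue)\sqrt{\frac u{1-u}}\dd u .
\]
The second derivative of $e\,\Psi(R_*-ue)$ in $e$ is $-2u\Psi'+eu^2\Psi''\geq0$. Hence
\[
K=-\fp(R-1)^{-3/2}dg=4\cZ''(1)\geq0 .\qedhere
\]
\end{proof}

\section{Positivity, Range, and Global Closing}

We first show that the differential of $\Delta$ is positive definite. Injectivity follows from concavity of the radial action, and the range from the boundary limits in Appendix \ref{app}.

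\subsection{The differential of the phase map}

\begin{theorem}[Positive differential]\label{th:pos}
The matrix $\mathsf M=(\partial\Delta_i/\partial\mu_j)$ is symmetric and positive definite on $\Omega$.
\end{theorem}

\begin{proof}
After reflections and an exchange of factors, assume $\mu_1>0$ and $\mu_2\geq0$. Set
\[
J_1=\fp\frac{F}{x}D^{-3/2}dx,\qquad J_2=\fp\frac FyD^{-3/2}dx .
\]
Differentiating \eqref{eq:Delta} and using $D+Ay=F-Bx$ and $D+Bx=F-Ay$, we find
\begin{equation}\label{eq:M}
\mathsf M=\begin{pmatrix}J_1+BK&-\mu_1\mu_2K\\-\mu_1\mu_2K&J_2+AK\end{pmatrix}.
\end{equation}
Since $\partial_xD=pF/x-qF/y+A-B$, exactness of $D^{-3/2}dD$ gives
\begin{equation}\label{eq:rel}
pJ_1-qJ_2=(A-B)K .
\end{equation}
Next, \eqref{eq:quad} and $dx=xy\dd\sigma$ give
\[
h\,(R-1)^{-3/2}dR=-\Bigl(\frac{pA}{r_*x}+\frac{qB}y\Bigr)FD^{-3/2}dx .
\]
By Proposition \ref{pr:sign},
\begin{equation}\label{eq:key}
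pAJ_1+qr_*BJ_2=2r_*\cY'(1)>0 .
\end{equation}

If $B=0$, then $\mathsf M$ is diagonal. Its first entry is positive by \eqref{eq:key}, and its second is $\int dx/(y\sqrt D)>0$.

Suppose $B>0$. Put $v=(p\mu_1,qr_*\mu_2)$ and $\lambda=pJ_1+B(p-qr_*)K$. We claim that
\[
\mathsf Mv=\lambda(\mu_1,r_*\mu_2).
\]
The first component is immediate. By \eqref{eq:rel}, the second is
\[
r_*\mu_2\Bigl[pJ_1+\Bigl((q-1)A+B-\frac{pA}{r_*}\Bigr)K\Bigr].
\]
The bracket equals $\lambda$ because $r_*$ is a root of \eqref{eq:quad}.

Now $\mathsf M\mu=(\mu_1J_1,\mu_2J_2)$. Thus $\lambda(A+r_*B)=v\cdot\mathsf M\mu$ is the left side of \eqref{eq:key}, and $\lambda>0$. Both $v$ and $\mathsf Mv$ therefore have positive entries. Also $\mathsf M_{12}\leq0$ by Proposition \ref{pr:sign}. For $\eta\ne0$ we conclude that
\[
\eta\cdot\mathsf M\eta=\sum_{i=1}^2\frac{(\mathsf Mv)_i}{v_i}\eta_i^2
-\mathsf M_{12}v_1v_2\Bigl(\frac{\eta_1}{v_1}-\frac{\eta_2}{v_2}\Bigr)^2>0 .\qedhere
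\]
\end{proof}

\subsection{Injectivity and range}

\begin{proof}[Proof of Theorem A]
On the open positive quadrant consider the radial action
\[
I(\mu)=\int_0^1\frac{\sqrt{\max(D,0)}}{xy}\dd x .
\]
It is continuous, and it is positive exactly on the connected set $\Omega_+=\Omega\cap(0,\infty)^2$. There $\nabla I=-\Delta$, so its Hessian is negative definite.

The pairs of points joined by a segment in $\Omega_+$ form an open subset of $\Omega_+\times\Omega_+$. This subset is also closed, because along such a segment $I$ is at least its smaller endpoint value. Hence $\Omega_+$ is convex, and Theorem \ref{th:pos} makes $\Delta$ injective on it. The other open quadrants follow by reflection, and on each half-axis $\Delta$ is strictly monotone. Since $\operatorname{sgn}\Delta_i=\operatorname{sgn}\mu_i$, the map is injective on $\Omega$.

To find the range, assume $p\geq2$. If $q\geq2$, let $\Omega'=\Omega$, let $\cD'=\cD$, and let $\Sigma$ be the boundary of the rectangle $\max(p|d_1|,q|d_2|)\leq\pi$. If $q=1$, let $\Omega'$ and $\cD'$ be the upper halves of $\Omega$ and $\cD$, and let $\Sigma$ be the line $d_2=\pi$. Let $\mathcal E$ be the ellipse $pd_1^2+qd_2^2=2\pi^2$.

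The set $O=\Delta(\Omega')$ is open. As $\Omega'$ is bounded, Lemmas \ref{lm:small} and \ref{lm:deg} show that $\partial O\subset\mathcal E\cup\Sigma$ and that $d_2$ is bounded on $O$. Each component of $\RR^2\setminus(\mathcal E\cup\Sigma)$ is thus contained in $O$ or disjoint from it. Every component other than $\cD'$ either contains $0\notin O$ or has $d_2$ unbounded, and so misses $O$. Every point of $\mathcal E\cup\Sigma$ lies in the closure of one of these components. Hence $O=\cD'$.
\end{proof}

\subsection{Closed profiles}

\begin{proof}[Proof of Theorem B]
A profile has order $m$ exactly when $\Delta=\frac{2\pi}m(w_1,w_2)$ with integers satisfying $\gcd(w_1,w_2,m)=1$. The inequalities express $\Delta\in\cD$, so Theorem A gives the bijection. The set $\cD$ contains $\frac{\operatorname{area}\cD}{4\pi^2}j^2+O(j)$ points of $\frac{2\pi}j\ZZ^2$. M\"obius inversion over $j\mid m$ gives the count.
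\end{proof}

\begin{corollary}[Contact monotonicity]\label{co:contact}
On the ray $\mu_1=-\mu_2>0$ in $\Omega$, we have $p\Delta_1+q\Delta_2=0$. The increment $\Delta_1$ has positive derivative in $\mu_1$, and its range is
\[
\frac\pi p<\Delta_1<\pi\sqrt{\frac{2q}{p(p+q)}} .
\]
\end{corollary}

\begin{proof}
The linear relation is \cite[Lemma 5.9]{LZ}. By Theorem \ref{th:pos}, $\Delta_1-\Delta_2=(1+\frac pq)\Delta_1$ has positive derivative along the ray. Lemmas \ref{lm:small} and \ref{lm:deg} give the endpoints.
\end{proof}

\begin{remark}[Profiles through a coordinate circle]
When $k_2=0$, the chart of \cite{LZ} also contains the line $C_1=0$, whose profiles cross $\{z_2=0\}$. Along it, the adjusted increment $\Delta_2^\sharp$ is constant and $\partial_{C_1}\Delta_2^\sharp\ne0$ \cite[Lemma 3.1]{LZ}. On this line $D=y(x^p-A)$, and the substitution $z=x^{-p}$ gives
\[
|\Delta_1|=\frac1p\int_1^{C_2}\frac{\sqrt{1+x+\dots+x^{p-1}}}{\sqrt{(z-1)(C_2-z)}}\dd z .
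\]
The numerator has negative derivative in $z$. Hence $|\Delta_1|$ decreases from $\pi/\sqrt p$ to $\pi/p$ with nonzero derivative. The adjusted phase map therefore has full rank on this line too, and so on the whole admissible domain of \cite{LZ}.
\end{remark}

\section{Second Variation and Morse Index}

We first compute the index of the profile. We then compare the second variation of the product with a block-diagonal form in which the factor variations depend on time.

\subsection{The exact geodesic index}

Write $\bar g=W_0\,ds^2+W_1\,d\theta_1^2+W_2\,d\theta_2^2$ and $U=\frac12\sum_i\mu_i^2/W_i$. The reduced Hamiltonian is $p_s^2/(2W_0)+U$, where $p_s=W_0\dot s$. Let $T$ be the duration of a cell, and take $s(0)=s_-$.

For $V=\nu\partial_s+v_1\partial_{\theta_1}+v_2\partial_{\theta_2}$, the Hessian of the energy is
\begin{equation}\label{eq:square}
I_E(V)=Q_R(\nu)+\sum_{i=1}^2\int W_i\Bigl(\dot v_i+\frac{W_i'}{W_i}\dot\theta_i\,\nu\Bigr)^2dt,
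\end{equation}
where
\[
Q_R(\nu)=\int\Bigl[W_0\dot\nu^2-\bigl(U''+W_0'\ddot s+\tfrac12W_0''\dot s^2\bigr)\nu^2\Bigr]dt .
\]
This is \cite[Lemma 4.2]{LZ}. The only boundary term in its proof is $W_0'\dot s\,\nu^2$, so it holds on any interval between turning points. The function $\dot s$ solves the Euler--Lagrange equation of $Q_R$.

\begin{lemma}[Twisted Sturm count]\label{lm:sturm}
Let $Q$ be a real Sturm--Liouville form with $T$-periodic coefficients. Suppose its equation has a real $T$-periodic solution $u$ with exactly two zeros per period. For $\omega\in\Sphere^1\setminus\{1\}$, the form $Q$ has index $2$ and nullity $0$ on the functions with $\nu(t+T)=\omega\nu(t)$.
\end{lemma}

\begin{proof}
The monodromy has determinant one and eigenvalue one, so the nullity is zero. On each nodal interval, $u$ is a Dirichlet ground state. Hence $Q\geq0$ on the codimension-two space of functions vanishing at the zeros of $u$, and the index is at most $2$. Restrict $u$ to each of two consecutive nodal intervals and extend with multiplier $\omega$. The two resulting functions span a plane on which $Q=0$. As $Q$ is nondegenerate, the index is at least $2$.
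\end{proof}

\begin{lemma}[Half-cell index]\label{lm:half}
For every $\mu\in\Omega$, the form $I_E$ has index $2$ and nullity $0$ on the fields over $[0,\frac T2]$ with $v=0$ at both ends and $\nu$ unrestricted.
\end{lemma}

\begin{proof}
If $\nu$ also vanishes at both ends, then $I_E\geq0$ by \eqref{eq:square}, since $\dot s>0$ in the interior. So the index is at most $2$.

Take the profile with momenta $\mu+\varepsilon\eta$. Restrict it to the interval beginning $\varepsilon\delta_-$ before its lower turning time and ending $\varepsilon\delta_+$ after the next upper one. Reparametrize it affinely on $[0,\frac T2]$ and translate its phases. Differentiation in $\varepsilon$ gives a Jacobi field $V$. Let $\omega_\pm=(\mu_i/W_i(s_\pm))_{i=1,2}$. From $U(s_\pm)=\frac12$, and $\dot p_s=-U'(s_\pm)\ne0$ at the turning points, we obtain
\begin{equation}\label{eq:ends}
\nu=-\frac{\omega_\pm\cdot\eta}{U'(s_\pm)},\qquad
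W_0\dot\nu=\mp U'(s_\pm)\delta_\pm
\end{equation}
at the two ends. Moreover,
\begin{equation}\label{eq:jump}
v(\tfrac T2)-v(0)=\tfrac12\mathsf M\eta+\delta_-\omega_-+\delta_+\omega_+ .
\end{equation}
If $V=0$, then $\eta=0$, then $\delta_\pm=0$, and then the phase translation vanishes. These six parameters therefore give all Jacobi fields.

An element of the kernel is a Jacobi field with $v=0$ and $\dot\nu=0$ at both ends. By \eqref{eq:ends} and \eqref{eq:jump}, it has $\delta_\pm=0$ and $\mathsf M\eta=0$. Theorem \ref{th:pos} shows that it vanishes.

Suppose $\mu_1\mu_2\ne0$. Then $\omega_-$ and $\omega_+$ are independent. So every $\eta\in\RR^2$ determines a unique Jacobi field with $v=0$ at both ends. For this field, integration by parts gives
\[
I_E(V)=\bigl[W_0\dot\nu\nu\bigr]_0^{T/2}
=(\delta_-\omega_-+\delta_+\omega_+)\cdot\eta=-\tfrac12\,\eta\cdot\mathsf M\eta .
\]
Hence the index is $2$. The form depends continuously on $\mu$ and is always nondegenerate, so the index is also $2$ when $\mu_1\mu_2=0$.
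\end{proof}

\begin{theorem}[Geodesic index]\label{th:index}
A closed regular oscillatory profile has index $2m_\gamma$ and normal nullity $2$.
\end{theorem}

\begin{proof}
Complexify, and split the fields orthogonally according to
\[
(\nu,v)(t+T)=\omega(\nu,v)(t),\qquad \omega^{m_\gamma}=1 .
\]
If $\omega\ne1$, then $d/dt$ is an isomorphism from $H^1$ to $L^2$ on functions with multiplier $\omega$. The expressions in parentheses in \eqref{eq:square} can then replace $v_1,v_2$ as independent variables. Lemma \ref{lm:sturm}, with $u=\dot s$, gives index $2$ and nullity $0$.

For $\omega=1$, split again using the symmetry $(\nu,v)(t)\mapsto(\nu,-v)(-t)$. The invariant part is the problem of Lemma \ref{lm:half}. On the anti-invariant part, $\nu$ vanishes at the turning times, so $I_E\geq0$. By \eqref{eq:square}, equality holds exactly on the span of $\dot\gamma,\partial_{\theta_1},\partial_{\theta_2}$. The total index is $2(m_\gamma-1)+2$, and the normal nullity is $2$.
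\end{proof}

\subsection{Time-dependent factor variations}

Let $\tau$ be round arclength along $\gamma$, and put $a_1=\cos s$ and $a_2=\sin s$. Then $\rho a_i^2\,d\theta_i/d\tau=\mu_i$.

\begin{lemma}[Cell length]\label{lm:length}
Over one cell, $\displaystyle\int\frac{d\tau}{a_i}>\frac{\pi}{2\sqrt{k_i+1}}$.
\end{lemma}

\begin{proof}
By symmetry take $i=1$. Since $(ds/d\tau)^2=1-e^P$, the integral equals
\[
\int_{\{P<0\}}\frac{\sqrt y\dd\sigma}{\sqrt{1-e^P}} .
\]
For $\sigma\leq\sigma_*=\log r_*$, formula \eqref{eq:P} gives $nx\leq p$ and $ny\geq q-1+X\geq qX$. Hence $P''\leq(p+\frac nq)y\leq2py$. With $P_*=P(\sigma_*)$, and since $y$ decreases in $\sigma$,
\[
P'(\sigma)^2=2\int_\sigma^{\sigma_*}P''|P'|\leq4p\,y(\sigma)\bigl(P(\sigma)-P_*\bigr).
\]
As $1-e^P\leq-P$, the part $\sigma\leq\sigma_*$ alone contributes at least
\[
\frac1{2\sqrt p}\int_{P_*}^0\frac{dP}{\sqrt{(P-P_*)(-P)}}=\frac\pi{2\sqrt p}.\qedhere
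\]
\end{proof}

Assume the factors are compact. Let $Q_{f_i}$ be the second variation form of $f_i$, and let $E_i$ be its negative spectral space. For a loop $\xi(\tau)$ in $E_i$ over the closed profile, define
\[
\mathfrak q_i(\xi)=\int\bigl[\rho a_i^2\|\xi'\|^2+2\mu_i\langle J\xi,\xi'\rangle+\rho\,Q_{f_i}(\xi)\bigr]d\tau .
\]
Norms and products here are those of $L^2(M_i)$.

\begin{lemma}[Block comparison]\label{lm:block}
$\Ind(G_\gamma)\geq\Ind_{\bar g}(\gamma)+\Ind(\mathfrak q_1)+\Ind(\mathfrak q_2)$.
\end{lemma}

\begin{proof}
Choose a variation $\gamma_\varepsilon$ of $\gamma$ and smooth loops $\xi_i$ in $E_i$. Put
\[
u_i=\frac{f_i+\varepsilon\xi_i}{|f_i+\varepsilon\xi_i|},\qquad
G_\varepsilon=(z_{1,\varepsilon}u_1,z_{2,\varepsilon}u_2).
\]
Then
\begin{gather*}
|\partial_\tau G_\varepsilon|^2=|\gamma_\varepsilon'|^2+\sum_ia_{i,\varepsilon}^2\bigl(2\theta_{i,\varepsilon}'\langle Ju_i,u_i'\rangle+|u_i'|^2\bigr),\\
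\langle Ju_i,u_i'\rangle=\varepsilon\langle Jf_i,\xi_i'\rangle+\varepsilon^2\langle J\xi_i,\xi_i'\rangle+O(\varepsilon^3),
\end{gather*}
pointwise. The volume density of $G_\varepsilon$ is at most
\[
\rho_\varepsilon\,|\partial_\tau G_\varepsilon|\,d\tau\,d{\rm vol}_{u_1}\,d{\rm vol}_{u_2}.
\]
Minimality gives $d{\rm vol}_{u_i}=(1+O(\varepsilon^2))\,d{\rm vol}_{f_i}$. The field $Jf_i$ is a normal Jacobi field, hence is $L^2$-orthogonal to $E_i$. Therefore the term $\langle Jf_i,\xi_i'\rangle$ integrates to zero over $M_i$. Using $\sqrt{b^2+z}\leq b+\frac z{2b}$, we obtain
\begin{align*}
\Vol(G_\varepsilon)\leq{}&\Vol(M_1)\Vol(M_2)L_{\bar g}(\gamma_\varepsilon)\\
&+\frac{\varepsilon^2}2\bigl[\Vol(M_2)\mathfrak q_1(\xi_1)+\Vol(M_1)\mathfrak q_2(\xi_2)\bigr]+O(\varepsilon^3).
\end{align*}
Both sides agree to first order at $\varepsilon=0$. The second derivative of the left side is the index form of $G_\gamma$ on the normal part of the variation field. That field depends linearly on the three variations. The direct sum of negative spaces for the three blocks thus maps injectively to a negative space for $G_\gamma$.
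\end{proof}

\begin{proof}[Proof of Theorem C]
Constant loops give $\Ind(\mathfrak q_i)\geq\Ind(f_i)$. By Theorem \ref{th:index} and Lemma \ref{lm:block}, it remains to prove $\Ind(\mathfrak q_i)\geq\lfloor c_im\rfloor\Ind(f_i)$, where $m=m_\gamma$.

Introduce $\chi$ by $d\chi=d\tau/(\rho a_i^2)$. Let $S=\int d\chi$ and $L=\int\rho\dd\tau$, both over one cell. Cauchy--Schwarz and Lemma \ref{lm:length} give
\[
SL>\frac{\pi^2}{4(k_i+1)} .
\]
Let $\mathcal J$ be the compression of $J$ to $E_i$, a skew-adjoint operator. Completing the square,
\[
\mathfrak q_i(\xi)\leq\int\bigl[\|\xi_\chi+\mu_i\mathcal J\xi\|^2-\Lambda_i\rho^2a_i^2\|\xi\|^2\bigr]d\chi .
\]
After complexification, the right side splits over an orthonormal eigenbasis of $\mathcal J$. Let $e$ be a basis vector with eigenvalue $\sqrt{-1}\,b$. On the loop $\xi_j=\exp\bigl(\frac{2\pi\sqrt{-1}\,j\chi}{mS}\bigr)e$, with $j\in\ZZ$, the right side equals
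\[
\frac mS\Bigl[\Bigl(\frac{2\pi j}m+\mu_ibS\Bigr)^2-\Lambda_iSL\Bigr].
\]
This is negative for all $j$ in a closed interval of length $\frac m2\sqrt{\Lambda_i/(k_i+1)}$. Such an interval contains $\lfloor c_im\rfloor\leq m$ consecutive integers. The corresponding loops have different multipliers under translation by a cell, so they are orthogonal for the form on the right. Summing over the basis proves the bound.
\end{proof}

\section{Embeddedness of Almost All Closed Products}

Under \eqref{eq:nec}, a self-intersection must join an outgoing half-cell to an incoming one. We show that such coincidences correspond to rational points on a surface that contains few of them.

\subsection{The curve of opposite-branch phase differences}

By Theorem A, the profiles with $\mu_1,\mu_2>0$ are parametrized analytically by $d=\Delta\in\cD_+=\cD\cap(0,\infty)^2$. Normalize $s(0)=s_-$ and $\theta(0)=0$, where $\theta=(\theta_1,\theta_2)$. Then $\theta$ is odd in $t$. Define
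\[
\Gamma_d=\{\theta(t)-\theta(-t):t\in\RR\}=\{2\theta(t):t\in\RR\}.
\]
This is a graph
\[
\beta_2=\frac{d_2}{d_1}\beta_1+E_d(\beta_1),
\]
where $E_d(\beta_1)$ is jointly analytic on $\cD_+\times\RR$. The function $E_d$ is odd, is $2d_1$-periodic, and vanishes on $d_1\ZZ$. It is not constant, because the slope $\mu_2r/\mu_1$ of $\Gamma_d$ is not.

\begin{lemma}[No affine families of coincidences]\label{lm:line}
Let $d$ run over an open segment in $\cD_+$ of a line $d_1=c+\alpha d_2$, with $\alpha\geq0$. If $b=b(d_2)\in\Gamma_d$ is an affine function of $d_2$, then $b=jd$ for a fixed integer $j$.
\end{lemma}

\begin{proof}
As $d_2$ increases, the line stays in $\cD_+$ until it meets the ellipse $\mathcal E$ transversally at a point $d^*$. By analyticity, the relation $b\in\Gamma_d$ persists up to $d^*$. Put $u=d_2^*-d_2$.

Choose a sequence $u\downarrow0$ along which the momenta converge. Their limit lies on $\partial\Omega$. Since $d_1^*,d_2^*>0$, formula \eqref{eq:Delta} and Lemma \ref{lm:deg} exclude the origin and the axes. So Lemma \ref{lm:small} applies. Its first assertion and transversality give $u=O(\varrho^2)$. Its second gives
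\[
b_2-\frac{d_2}{d_1}b_1=(C+o(1))\,\varrho\,\sin\frac{\pi b_1}{d_1},\qquad C>0 .
\]
Suppose that $\sin(\pi b_1/d_1)$ is not identically zero. Then the quotient of the left side by this sine is meromorphic at $u=0$. It tends to zero along our sequence, so it is $O(u)=O(\varrho^2)$. This contradicts its being asymptotic to $C\varrho$. Hence $b_1/d_1$ is a constant integer $j$, and $b=jd$.
\end{proof}

\subsection{Counting coincidences}

We use three known results. ``Definable'' refers to the o-minimal structure of globally subanalytic sets.
\begin{enumerate}
\item[(a)] Given a uniformly bounded definable family of sets of dimension at most two in $\RR^3$ and $\varepsilon>0$, there is a degree $\delta$ with the following property. In each member, the points of $\frac1m\ZZ^3$ lie on $O(m^\varepsilon)$ real algebraic surfaces of degree at most $\delta$, uniformly in the family. This follows from the Main Lemma of \cite{PW} by a fixed rational rescaling.
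\item[(b)] Definable families have $C^2$ cell decompositions with a uniformly bounded number of cells \cite{vdDM}.
\item[(c)] A strictly convex arc in a fixed bounded region contains $O(m^{2/3})$ points of $\frac1m\ZZ^2$ \cite{Jar}.
\end{enumerate}

\begin{proposition}[Few opposite-branch coincidences]\label{pr:count}
Fix a closed rectangle $\mathcal K\subset\cD_+$, a point $\zeta\in\RR^2$, and numbers $\alpha\geq0$ and $\varepsilon>0$. On each line $d_1=c+\alpha d_2$, there are $O(m^{2/3+\varepsilon})$ points $d\in\mathcal K\cap\frac{2\pi}m\ZZ^2$ for which $\Gamma_d\cap\{0<\beta_1<d_1\}$ meets $\zeta+\frac{2\pi}m\ZZ^2$. The bound is uniform in $c$.
\end{proposition}

\begin{proof}
The sets
\[
S_c=\Bigl\{\frac{(d_2,\beta-\zeta)}{2\pi}:\ d\in\mathcal K,\ d_1=c+\alpha d_2,\ \beta\in\Gamma_d,\ 0<\beta_1<d_1\Bigr\}
\]
form a bounded definable family of dimension at most two. We must count the first coordinates of the points of $S_c\cap\frac1m\ZZ^3$. By (a), it suffices to find the bound $O(m^{2/3})$ on the zero set of one nonzero polynomial $\Theta$ of degree at most $\delta$, uniformly in $\Theta$ and $c$.

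This zero set has dimension at most one in $S_c$. Otherwise, by analyticity, $\Theta$ would vanish on the corresponding copy of the entire curve $\Gamma_d$ for an interval of values of $d_2$. Each $\Gamma_d$ meets infinitely many parallel lines in infinitely many points each, since $E_d$ is periodic and nonconstant. It is therefore Zariski dense in the plane, and we would get $\Theta=0$.

By (b), the zero set is a union of boundedly many pieces of two kinds. On a piece of the first kind, $d_2$ is constant, and the piece contributes at most one value. A piece of the second kind is a $C^2$ graph $\beta=b(d_2)$ over an open interval, on which each of $b_1'',b_2''$ is identically zero or nowhere zero. Since $0<b_1<d_1$, Lemma \ref{lm:line} shows that they do not both vanish. So one $b_i$ is strictly convex or strictly concave, and (c) applies to its graph.
\end{proof}

\begin{proof}[Proof of Theorem D]
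Two parameter values $t,t'$ give intersecting slices of $G_\gamma$ exactly when $s(t)=s(t')$ and
\[
(e^{i(\theta_1(t)-\theta_1(t'))},e^{i(\theta_2(t)-\theta_2(t'))})\in\cP .
\]
If $t-t'\in T\ZZ$, these phase differences run over $\mathsf H_\gamma$. As the factors are embedded, \eqref{eq:nec} is equivalent to the absence of self-intersections of this type.

Otherwise $t+t'\in T\ZZ$, and neither is a turning time. The set $\cP$ is invariant under inversion. After exchanging $t,t'$ and shifting both by cells, we may assume $0<t<\frac T2$. Then $\theta(t)-\theta(t')\in2\theta(t)+\ZZ\Delta$. Reflecting the phases and $\cP$ together, we reduce any profile with $\mu_1\mu_2\ne0$ to the positive quadrant. A self-intersection of this second type then forces
\begin{equation}\label{eq:bad}
\Gamma_d\cap\{0<\beta_1<d_1\}\cap\Bigl(\zeta+\frac{2\pi}m\ZZ^2\Bigr)\ne\varnothing ,
\end{equation}
where $\zeta$ ranges over a fixed finite set of lifts of the elements of $\cP$.

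A rectangle $\mathcal K$ meets $O(m)$ vertical lines of the lattice $\frac{2\pi}m\ZZ^2$. By Proposition \ref{pr:count} with $\alpha=0$, it contains $O(m^{5/3+\varepsilon})$ lattice points satisfying \eqref{eq:bad}. Finitely many rectangles cover $\cD_+$ up to arbitrarily small area, and the axes carry only $O(m)$ lattice points. So the total number of exceptions is $o(m^2)$. By Theorem B, the number of profiles of order $m$ is at least a constant times $m^2$ for large $m$. This proves the first assertion.

Put $(p_0,q_0)=(p,q)/\gcd(p,q)$. By Corollary \ref{co:contact}, the contact profiles of order $m$ with $\mu_1>0$ are given by
\[
\Delta=\frac{2\pi j}m(q_0,-p_0),\qquad\gcd(j,m)=1,
\]
with $j/m$ in a fixed open interval. In particular, $\mathsf H_\gamma$ depends only on $m$. A subinterval of length $\lambda$ contains $\lambda\varphi(m)+O(m^\varepsilon)$ such fractions, where Euler's function satisfies $\varphi(m)\geq m^{1-\varepsilon}$ for large $m$. After reflection, Proposition \ref{pr:count} with $\alpha=q/p$ leaves $O(m^{2/3+\varepsilon})=o(\varphi(m))$ exceptions in each compact subinterval. Exhausting the interval proves the second assertion. The case $\mu_1<0$ follows by time reversal.

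Finally, \eqref{eq:nec} holds whenever $m$ is a prime larger than the order of every torsion element of $\cP$.
\end{proof}

\section{Projective Delaunay Constructions}

The two assertions of Theorem E follow from Corollary \ref{co:contact} and from the sign of $\cY'(1)$ on the contact level.

\begin{proof}[Proof of Theorem E]
By Corollary \ref{co:contact}, the number $(\Delta_1-\Delta_2)/2\pi$ takes each value in
\[
\Bigl(\frac{p+q}{2pq},\ \sqrt{\frac{p+q}{2pq}}\Bigr)
\]
exactly once, and takes no other value. The condition $A_\gamma=1$ says that it equals $1/(\kappa N)$. Such a profile is closed, because $p\Delta_1+q\Delta_2=0$. This proves the first assertion.

For the second, let $\mathcal L=-\rho^{-1}\partial_\tau(\rho\,\partial_\tau)$, acting on functions periodic over $N$ cells. We use two facts from \cite[proof of Theorem 6.9 and Appendix C]{LZ}. First,
\[
\Ind_{\rm Ham}(\overline\iota_\gamma)-\Ind_{\rm Ham}(\iota_1)-\Ind_{\rm Ham}(\iota_2)
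\]
is at least the number of eigenvalues of $\mathcal L$ in $(0,2(p+q))$. Second, $u=x-x_*$, with $x_*=\frac p{p+q}$, satisfies $\mathcal Lu=2(p+q)u$.

The function $u$ has two zeros per cell. By Lemma \ref{lm:sturm}, the nontrivial $N$-th roots of unity contribute $2N-2$ eigenvalues in $(0,2(p+q))$. It suffices to find one more with multiplier one. By odd reflection, it is enough to show that the first Dirichlet eigenvalue on a half-cell is below $2(p+q)$.

Since $d\tau/\rho=|dx|/(2\sqrt D)$, a solution of $\mathcal L\psi=2(p+q)\psi$ vanishing at $x_-$ is
\[
\psi(x)=u(x)\int_{x_-}^x\frac{dx}{u^2\sqrt D}.
\]
Here $A=B$, so $\partial_xD(x_*)=0$ and the integrand has no residue at $x_*$. Analytic continuation past $x_*$ gives
\[
\psi(x_+)=u(x_+)\,\fp u^{-2}D^{-1/2}dx .
\]
On the other hand, $h=\sqrt A\,(1-x_*)/u$. Integrating by parts,
\[
0<\cY'(1)=-\fp(R-1)^{-1/2}dh=A(1-x_*)\,\fp u^{-2}D^{-1/2}dx .
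\]
Thus $\psi(x_+)>0$, whereas $\psi<0$ just after $x_-$. So $\psi$ has a zero inside the half-cell, and Sturm comparison completes the proof.
\end{proof}

\appendix
\section{Boundary Limits of the Phase Integrals}\label{app}

These limits extend those computed along single lines in \cite[Appendix A]{LZ} to arbitrary approaches to $\partial\Omega$. With $\varpi_1=\sqrt{yY}$ and $\varpi_2=\sqrt{xX}$, formula \eqref{eq:Delta} becomes
\begin{equation}\label{eq:weights}
|\Delta_i|=\int_{\{R>1\}}\frac{\varpi_i\dd\sigma}{\sqrt{R-1}} .
\end{equation}

\begin{lemma}[Small oscillations]\label{lm:small}
Let $\mu\in\Omega$ tend to $\mu^0\in\partial\Omega\setminus\{0\}$, where $\mu_i^0\ne0$ if $k_i=0$. Then $\varrho:=\sqrt{\log R_*}\to0$ and
\[
p\Delta_1^2+q\Delta_2^2=2\pi^2+O(\varrho^2).
\]
If $\mu_1^0,\mu_2^0>0$, there is also $C>0$ such that, uniformly in $\beta_1$,
\[
E_\Delta(\beta_1)=(C+o(1))\,\varrho\,\sin\frac{\pi\beta_1}{\Delta_1}.
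\]
\end{lemma}

\begin{proof}
The function $R_*$ is continuous near $\mu^0$ and equals $1$ there. Write $P=-\varrho^2+z^2$, with $z$ increasing in $\sigma$. By \eqref{eq:P},
\[
\sigma=\sigma_*+bz+O(z^2),\qquad b=\sqrt{2/P''(\sigma_*)},
\]
and this change of variable is analytic in $(z,\mu)$. On the outgoing half-cell put $z=\varrho\cos\phi$, with $0\leq\phi\leq\pi$. Then $R-1=\varrho^2\sin^2\phi\,(1+O(\varrho^2))$, and
\[
2|d\theta_i|=\bigl(b\,\varpi_i(\sigma_*)+b_i\varrho\cos\phi+O(\varrho^2)\bigr)d\phi
\]
with bounded constants $b_i$. Hence $|\Delta_i|=\pi b\,\varpi_i(\sigma_*)+O(\varrho^2)$. At $\sigma_*$ we have $p=nx+X$ and $q=ny+Y$, so
\[
p\varpi_1^2+q\varpi_2^2=(nx+X)yY+(ny+Y)xX=nxy+XY=P''.
\]
This proves the first formula.

For the second, note that $\phi=\pi\beta_1/\Delta_1+O(\varrho)$. The slope of $\Gamma_\Delta$ is therefore
\[
\frac{\mu_2}{\mu_1}\,r=\frac{\mu_2r_*}{\mu_1}\Bigl(1+b\varrho\cos\frac{\pi\beta_1}{\Delta_1}+O(\varrho^2)\Bigr).
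\]
By symmetry this holds for all $\beta_1$. Subtract the mean slope $\Delta_2/\Delta_1$, and integrate from the multiple of $\Delta_1$ nearest to $\beta_1$.
\end{proof}

\begin{lemma}[Degenerate limits]\label{lm:deg}
Let $\mu\in\Omega$ and $p\geq2$.
\begin{enumerate}
\item[(i)] If $q\geq2$ and $\mu\to0$, then $\max(p|\Delta_1|,q|\Delta_2|)\to\pi$.
\item[(ii)] If $q=1$ and $\mu_2\to0$, then $|\Delta_2|\to\pi$, uniformly in $\mu_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On either side of $\sigma_*$,
\begin{equation}\label{eq:arctan}
\int\frac{|P'|\dd\sigma}{\sqrt{R-1}}=2\arctan\sqrt{R_*-1}<\pi .
\end{equation}
Fix a small $\varepsilon>0$. As $\mu\to0$, the region $\varepsilon\leq x\leq1-\varepsilon$ contributes $o(1)$ to \eqref{eq:weights}, since $R\to\infty$ uniformly there. For $x\leq\varepsilon$, the assumption $p\geq2$ gives
\[
-P'\geq(1-n\varepsilon)(p-1+Y)\geq(1-n\varepsilon)\max(1,p\sqrt Y).
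\]
By \eqref{eq:arctan}, this end contributes at most $\frac{\pi}{p(1-n\varepsilon)}$ to $|\Delta_1|$, and at most $\frac{\pi\sqrt\varepsilon}{1-n\varepsilon}$ to $|\Delta_2|$.

(i) The symmetric estimate holds for $y\leq\varepsilon$. Hence the upper limits of $p|\Delta_1|$ and $q|\Delta_2|$ are at most $\pi$. For the lower bound, assume by symmetry that $A\geq B$. Then $Y\geq y$, so $p\varpi_1\geq py\geq-P'$. Now \eqref{eq:arctan} gives $p|\Delta_1|\geq2\arctan\sqrt{R_*-1}\to\pi$.

(ii) Here $D=y\bigl((1-y)^p-A+B\bigr)-B$. Let $y_0<y_1$ be its zeros in $(0,1)$. Passing to a subsequence, assume $A\to A_0\in[0,1]$.

Suppose $A_0<1$. Given $\delta>0$, choose $\varepsilon$ so that eventually $\partial_yD/(1-A_0)\in[1-\delta,1+\delta]$ on $[0,\varepsilon]$. Then $y_0\to0$. Both $B/y_0$ and $D/(y-y_0)$ lie between $(1\pm\delta)(1-A_0)$ there. Up to a factor $1+O(\delta)$, the region $y\leq\varepsilon$ thus contributes
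\[
\int_{y_0}^\varepsilon\frac{\sqrt{y_0}\dd y}{y\sqrt{y-y_0}}\longrightarrow\pi
\]
to $|\Delta_2|$. If $A_0>0$, the remaining region contributes $O(|\mu_2|)$, because $y_1$ tends to a simple zero. If $A_0=0$, it contributes $o(1)$ by the estimates following \eqref{eq:arctan}. Let $\delta\to0$.

If $A_0=1$, then $y_0,y_1\to0$. Write $D=(y-y_0)(y_1-y)k(y)$. The polynomial $k$ converges to $(1-(1-y)^p)/y$, whose value at $0$ is $p$. Since $B=y_0y_1k(0)$,
\[
|\Delta_2|=(1+o(1))\int_{y_0}^{y_1}\frac{\sqrt{y_0y_1}\dd y}{y\sqrt{(y-y_0)(y_1-y)}}=\pi+o(1).\qedhere
\]
\end{proof}

\end{document}
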